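\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\setlist[enumerate,1]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\renewcommand{\L}{\mathscr L}
\newcommand{\Pl}{\mathscr P}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\WnC}{\mathcal W^\eta\mathcal C}
\newcommand{\Xhat}{\widehat X}
\newcommand{\ihat}{{\hat\imath}}
\newcommand{\sa}{\mathfrak a}
\newcommand{\n}{\mathfrak n}
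\newcommand{\al}{\alpha}
\newcommand{\D}{\Delta}
\newcommand{\K}{\mathbf K}
\newcommand{\Irr}{\mathfrak{Irr}}
\newcommand{\wSS}{\operatorname{SS}_{\mathrm w,\eta}}
\DeclareMathOperator{\cone}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\type}{Type}
\DeclareMathOperator{\cosupp}{cosupp}

\begin{document}

\title{A short proof that $\mathscr L$-modules are mixed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reductive Borel-Serre compactification of a locally symmetric space carries a category of $\L$-modules, which are combinatorial substitutes for constructible complexes of sheaves. Saper proved that every bounded $\L$-module is mixed: it is an iterated mapping cone of middle weighted cohomology $\L$-modules on closed strata, with multiplicities given by the weak micro-support and in an order governed by weights. We give a short self-contained proof, including the multiplicities and the order. The induction is run on costalks instead of micro-support. No obstructions then arise, and the micro-support is read off at the end. The argument applies to every weight profile.
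\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The setting}
Fix a connected reductive $\QQ$-group $G$ and an arithmetic subgroup $\Gamma$, and write $\Xhat$ for the reductive Borel-Serre compactification of their locally symmetric space. It has one stratum $X_P$ for each $\Gamma$-conjugacy class of parabolic $\QQ$-subgroups $P$. An $\L$-module \cite{SaperLM} describes a complex of sheaves on $\Xhat$ through representations of the Levi quotients $L_P$. In particular its \emph{stalk} $i_P^*\M$ and its \emph{costalk} $i_P^!\M$ along $X_P$ are complexes of $L_P$-modules.

\subsection{Building blocks}
Given a weight profile $\eta$, each irreducible $L_R$-module $V$ determines a weighted cohomology $\L$-module $\W(V)=\ihat_{R*}\WnC(V)$ supported on the closure of $X_R$. It also determines a local invariant $\type_{\eta,V}(\M)$ of any $\L$-module $\M$. The modules $V$ for which this invariant is nonzero form the weak $\eta$-micro-support of $\M$.

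For the two middle profiles $\eta=\mu,\nu$, Saper \cite[Theorem~10.2, Corollary~10.5]{SaperMixed} showed that a bounded $\M$ is an iterated mapping cone of shifts of the $\W(V)$. Each $V$ occurs as often as it does in $\type_{\eta,V}(\M)$, and the blocks are arranged monotonically for a partial order $\leqslant_\eta$. This is the structural result behind his comparison of the intersection cohomology and the weighted cohomology of $\Xhat$ \cite[\S11]{SaperMixed}. We prove all of it in Theorem~\ref{thmMain}, for an arbitrary $\eta$.

\subsection{The original proof}
The argument of \cite{SaperMixed} starts with an extremal element $V$ of the micro-support. In the case of $\mu$ it must show that a class in $\type_{\mu,V}(\M)$ comes from the costalk, and then that the obstructions to extending this class to a morphism from $\W(V)$ vanish. Each possible failure is converted into a more extreme element of the micro-support. The conversion \cite[\S8]{SaperMixed} uses two spectral sequences together with two results on the micro-support of a general $\L$-module \cite[Propositions~9.2 and 22.6]{SaperLM}. A parallel argument treats $\nu$.

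\subsection{Costalks in place of micro-support}
We start instead with the largest $V$ occurring in the \emph{costalk} cohomology of $\M$. Apart from $V$ itself, the stalk cohomology of $\W(V)$ involves only modules larger than $V$, and its costalk cohomology involves only smaller ones. The first fact says that nothing obstructs a morphism from $\W(V)$ to $\M$. The second says that taking the cone makes progress. Thus $\M$ is dismantled in finitely many steps with no reference to micro-support. Since $\type_{\eta,U}(\W(V))=0$ for $U\ne V$, the blocks that were removed can then be counted.

This needs no result about the micro-support of a general $\L$-module, and one argument serves for both $\mu$ and $\nu$. The only computation is that of the local cohomology of $\W(V)$, which we carry out in full. Beyond definitions, we take for granted only the standard facts in \S\ref{sectNotation} and the formal properties of mapping cones.

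\subsection{Earlier work}
The theorem, the order $\leqslant_\eta$, and the plan of removing blocks by mapping cones are due to Saper \cite{SaperMixed}. Our Lemmas~\ref{lemOrder} and \ref{lemExtend} are variants of Lemma~5.7 and Proposition~7.1 there. The local computation, Proposition~\ref{propLocal}, is not new; see \cite[(18.2)]{GHM}, \cite[\S12]{GM}, and \cite[\S16]{SaperLM}. For middle profiles Corollary~\ref{corBlocks}\ref{itemType} is \cite[Corollary~6.8]{SaperMixed}, and the sign argument we use for it is familiar from Langlands' combinatorial lemma (compare \cite[\S6]{Arthur}). Peeling off an object along an ordered family is standard in the theory of gluing and of exceptional collections \cite[\S1.4]{BBD}, \cite{Bez}; Morel \cite{Morel} treats weight truncations on varieties by gluing. Our contribution is to run the induction on costalks, which makes \cite[\S\S8, 9]{SaperMixed} and the results quoted there unnecessary for the theorem.

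\section{Notation}
\label{sectNotation}

\subsection{}
The $\Gamma$-conjugacy classes of parabolic $\QQ$-subgroups are ordered by inclusion of representatives, and $[P,R]$ denotes an interval. We work on a fixed locally closed union of strata $W\subseteq\Xhat$ with a unique maximal stratum $X_S$. Its strata are indexed by a finite set $\Pl(W)$ which has greatest element $S$ and contains $[P,S]$ whenever it contains $P$. Parabolic subgroups indexing strata are always taken in $\Pl(W)$.

\subsection{}
Let $\sa^*$ be the real span of the characters of a maximal $\QQ$-split torus, with a Weyl-invariant inner product $(\ ,\ )$ and simple roots $\D$. Let $S_P$ be the maximal $\QQ$-split central torus of $L_P$ and let $\sa_P^*$ be the real span of its characters. Conjugating $P$ to a standard parabolic identifies $\sa_P^*$ with the orthogonal complement of the simple roots $\D^P$ of $L_P$. Restriction to $S_P$ becomes the orthogonal projection $\lambda\mapsto\lambda_P$. Let $\D_P$ be the projection of $\D\setminus\D^P$. For $\al\in\D_P$ the coroot pairing $\langle\lambda,\al^\vee\rangle$ is a positive multiple of $(\lambda,\al)$.

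For $P\le R$, the elements of $\D_P$ orthogonal to $\sa_R^*$ form a basis $\D_P^R$ of the orthogonal complement of $\sa_R^*$ in $\sa_P^*$. The map $T\mapsto\D_P^T$ identifies $[P,R]$ with the set of subsets of $\D_P^R$. Projection to $\sa_T^*$ kills $\D_P^T$ and maps $\D_P^R\setminus\D_P^T$ bijectively onto $\D_T^R$.

Let $\rho$ be half the sum of the positive roots, counted with multiplicity. Then
\begin{equation}\label{eqnRho}
(\rho,\al)>0\qquad\text{for }\al\in\D_P .
\end{equation}
Indeed, let $\al=\beta_P$ with $\beta\in\D\setminus\D^P$. As $\rho-\rho_P$ is a nonnegative combination of $\D^P$ and distinct simple roots are obtuse, $(\rho,\al)=(\rho_P,\beta)\ge(\rho,\beta)>0$.

\subsection{}
An $L_P$-module means a finite-dimensional algebraic representation over $\CC$; these form a semisimple category. All graded modules are bounded, and $V[-d]$ is $V$ placed in degree $d$. A \emph{constituent} of a graded module $E$ is an irreducible summand in some degree, and $E_V$ is the $V$-isotypic part. Let $\Irr(\L_W)$ be the disjoint union over $P\in\Pl(W)$ of the sets $\Irr(L_P)$ of irreducible modules. The torus $S_P$ acts on $V\in\Irr(L_P)$ by a character $\xi_V\in\sa_P^*$.

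For $P\le R$ let $\n_P^R$ be the quotient of the nilradical of $P$ by that of $R$. Lie algebra cohomology $H(\n_P^R;\cdot)$ is an additive, hence exact, functor from graded $L_R$-modules to graded $L_P$-modules. The identification
\begin{equation}\label{eqnTransitive}
H(\n_P^T;H(\n_T^R;E))=H(\n_P^R;E)\qquad(P\le T\le R),
\end{equation}
which comes from Kostant's theorem \cite{Kostant}, is built into the definition of an $\L$-module.

For $U\in\Irr(L_P)$ and $V\in\Irr(L_R)$ write $U\preccurlyeq V$ if $P\le R$ and $U$ is a constituent of $H(\n_P^R;V)$, and write $U\prec V$ if moreover $P\neq R$. This relation is transitive by \eqref{eqnTransitive}. Since $S_R$ acts trivially on $\n_P^R$, it implies $(\xi_U)_R=\xi_V$.

\subsection{}
Fix a \emph{weight profile} $\eta$, that is, any vector in the real span of $\D$. For $U\in\Irr(L_P)$ and $R\ge P$ put $\lambda_U=\xi_U-\eta_P$ and write
\begin{equation}\label{eqnCoefficients}
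\lambda_U=(\lambda_U)_R+\sum_{\al\in\D_P^R}c_\al\al,\qquad
J_U^R=\{\,\al\in\D_P^R\mid c_\al<0\,\}.
\end{equation}
If $U\preccurlyeq U'$ with $U'\in\Irr(L_T)$ and $T\le R$, then $\lambda_{U'}=(\lambda_U)_T$. Projecting \eqref{eqnCoefficients} to $\sa_T^*$ therefore gives
\begin{equation}\label{eqnProject}
J_{U'}^R=\emptyset\quad\Longleftrightarrow\quad J_U^R\subseteq\D_P^T .
\end{equation}

\section{$\L$-modules and micro-support}
We recall the definitions of \cite[\S\S3, 4]{SaperMixed} in a form convenient for us.

\subsection{$\L$-modules}
Let $E_\cdot$ and $F_\cdot$ each assign a graded $L_P$-module to every $P\in\Pl(W)$. A \emph{map of degree $k$} from $E_\cdot$ to $F_\cdot$ is a family of $L_P$-maps $\phi_{PQ}\colon H(\n_P^Q;E_Q)\to F_P$ of degree $k$, one for each $P\le Q$. Maps are composed by the rule
\[
(\psi\phi)_{PR}=\sum_{Q\in[P,R]}\psi_{PQ}\circ H(\n_P^Q;\phi_{QR}).
\]
A \emph{bounded $\L$-module} is a pair $\M=(E_\cdot,f)$ where $f$ is a map of degree $1$ from $E_\cdot$ to itself with $f^2=0$. All our $\L$-modules are bounded. If $\N=(F_\cdot,g)$ is another one, the maps from $E_\cdot$ to $F_\cdot$ form a complex $\Hom^\bullet(\M,\N)$ with differential $D\phi=g\phi-(-1)^{\deg\phi}\phi f$. A \emph{morphism} is a cocycle of degree $0$.

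\subsection{The homotopy category}
The category $\K^b(\L_W)$ has $H^0(\Hom^\bullet(\M,\N))$ as its morphisms. The shift is $\M[1]=(E_\cdot[1],-f)$ and the mapping cone of a morphism $\phi\colon\M\to\N$ is
\[
\cone(\phi)=\left(E_\cdot[1]\oplus F_\cdot,\begin{pmatrix}-f&0\\ \phi&g\end{pmatrix}\right).
\]
Like the homotopy category of any differential graded category with shifts and cones, $\K^b(\L_W)$ is triangulated \cite{BK}. Isomorphisms of $\L$-modules are always meant in this category.

\subsection{Local cohomology}
For $P\le Q$, local cohomology along $X_P$ with supports in the closure of $X_Q$ is computed by the complex of $L_P$-modules
\[
i_P^*\ihat_Q^!\M=\bigoplus_{T\in[P,Q]}H(\n_P^T;E_T),
\]
whose differential has components $H(\n_P^T;f_{TT'})$. The case $Q=S$ is the stalk $i_P^*\M$, and the case $Q=P$ is the costalk $i_P^!\M=(E_P,f_{PP})$. These functors preserve homotopies, shifts and cones, so a mapping cone gives a long exact sequence for each of them. Let $\cosupp(\M)\subseteq\Irr(\L_W)$ be the set of constituents of all the $H(i_P^!\M)$.

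\subsection{Micro-support}
For $U\in\Irr(L_P)$ define $Q_U\in[P,S]$ and the \emph{type} of $\M$ at $U$ by
\[
\D_P^{Q_U}=\{\,\al\in\D_P^S\mid(\lambda_U,\al)<0\,\},\qquad
\type_{\eta,U}(\M)=H(i_P^*\ihat_{Q_U}^!\M)_U .
\]
The \emph{weak $\eta$-micro-support} $\wSS(\M)$ is the set of $U$ with $\type_{\eta,U}(\M)\ne0$.

Let $\Sigma(\M)$ be the set of all $U$ such that $U\preccurlyeq V$ for some constituent $V$ of some $E_R$. It is finite, it is closed downward under $\preccurlyeq$, and it contains both $\cosupp(\M)$ and $\wSS(\M)$.

\section{A partial order on $\Irr(\L_W)$}

\subsection{The order}
Let $\leqslant_\eta$ be the reflexive and transitive relation generated by the following rules, in which $U\prec V$, $U\in\Irr(L_P)$, and $V\in\Irr(L_R)$:
\begin{equation}\label{eqnOrder}
U\leqslant_\eta V\quad\text{if }J_U^R=\D_P^R,\qquad\qquad
V\leqslant_\eta U\quad\text{if }J_U^R=\emptyset .
\end{equation}

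\begin{lem}\label{lemOrder}
The relation $\leqslant_\eta$ is a partial order.
\end{lem}

\begin{proof}
Assign to $U\in\Irr(L_P)$ the pair $((\lambda_U,\rho),\dim\sa_P^*)$. For $U\prec V$ we have $(\lambda_U,\rho)-(\lambda_V,\rho)=\sum_\al c_\al(\al,\rho)$. By \eqref{eqnRho} this is negative under the first rule. It is nonnegative under the second, and $\dim\sa_P^*>\dim\sa_R^*$. So the pair strictly increases lexicographically along each generating relation, and there are no cycles.
\end{proof}

\subsection{Middle weight profiles}
\label{ssectMiddle}
These are $\nu=-\rho$ and $\mu=-\rho+\epsilon\rho$ with $\epsilon>0$ small. We check that for them our definitions are those of \cite{SaperMixed}. Let $\ell$ be one of the finitely many linear forms on $\sa_P^*$ given by a coroot $\al^\vee$ or by a coefficient $c_\al$ as in \eqref{eqnCoefficients}. It is rational, so its values on the vectors $\xi_U+\rho_P$ are discrete. It is positive on $\rho_P$, by \eqref{eqnRho} in the first case, and in the second because $\rho_P-\rho_R$ is half the sum of the weights of $\n_P^R$. Hence for small $\epsilon$,
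\[
\ell(\lambda_U)<0\quad\Longleftrightarrow\quad
\begin{cases}
\ell(\xi_U+\rho_P)\le0&\text{if }\eta=\mu,\\
\ell(\xi_U+\rho_P)<0&\text{if }\eta=\nu.
\end{cases}
\]
In the notation of \cite[\S\S3.4, 5]{SaperMixed} this says the following. For $\eta=\mu$ we have $Q_U=Q_U^{\prime W}$, and the two conditions in \eqref{eqnOrder} read $U\prec_-V$ and $U\prec_{+,\mathrm{str}}V$. For $\eta=\nu$ we have $Q_U=Q_U^W$, and they read $U\prec_{-,\mathrm{str}}V$ and $U\prec_+V$. So the types, micro-supports and orders agree.

\section{Weighted cohomology}

\subsection{The building blocks}
Let $V\in\Irr(L_R)$. For $T\le R$, a complex of $L_T$-modules is the direct sum of the part $\tau^{\ge}$ with constituents $U$ satisfying $J_U^R=\emptyset$ and the part $\tau^{\not\ge}$ with constituents satisfying $J_U^R\neq\emptyset$. Write $i_{T*}C$ for the $\L$-module which has the complex $C$ at $T$ and zero elsewhere.

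The $\L$-module $\W(V)=\ihat_{R*}\WnC(V)$ is defined as follows \cite[\S6.2]{SaperMixed}. Begin with $i_{R*}V$ and run through the $T<R$, treating larger ones before smaller ones. At $T$ replace the current $\L$-module $\N$ by
\[
\cone\bigl(\N\to i_{T*}\tau^{\not\ge}i_T^*\N\bigr)[-1],
\]
where the morphism is given by the projection $i_T^*\N\to\tau^{\not\ge}i_T^*\N$. This step places $(\tau^{\not\ge}i_T^*\N)[-1]$ at $T$ and makes the stalk cohomology at $T$ equal to $H(\tau^{\ge}i_T^*\N)$. Later steps change neither. Thus $\W(V)=(E_\cdot,f)$ has $E_R=V$, has $E_T=0$ unless $T\le R$, and satisfies:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{itemW1} for $T<R$, every constituent $U'$ of $E_T$ has $J_{U'}^R\ne\emptyset$;
\item\label{itemW2} for $T\le R$, every constituent $U'$ of $H(i_T^*\W(V))$ has $J_{U'}^R=\emptyset$.
\end{enumerate}

\begin{prop}\label{propLocal}
Let $V\in\Irr(L_R)$, $U\in\Irr(L_P)$, and $P\le Q$. Then
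\[
H(i_P^*\ihat_Q^!\W(V))_U\cong H(\n_P^R;V)_U[-\#J_U^R]
\]
if $P\le R$ and $J_U^R=\D_P^R\setminus\D_P^Q$. In all other cases the left side is zero.
\end{prop}

\begin{proof}
The complex vanishes unless $P\le R$, so assume this and identify the elements of $[P,R]$ with subsets of $\D_P^R$. Put $J=J_U^R$, $K=\D_P^R\setminus\D_P^Q$, and $e_T=H(\n_P^T;E_T)_U$. For $A\in[P,R]$ consider the complex
\[
C_A=\bigoplus_{T\supseteq A}e_T=H(\n_P^A;i_A^*\W(V))_U ,
\]
which is a quotient of $C_{A'}$ whenever $A'\subseteq A$. We want the cohomology of the subcomplex $C=\bigoplus_{T\cap K=\emptyset}e_T$ of $C_\emptyset$. By \eqref{eqnProject}, properties \ref{itemW1} and \ref{itemW2} give respectively:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itemA} if $J\subseteq A$, then $e_T=0$ for $A\subseteq T\neq R$, so $C_A=e_R=H(\n_P^R;V)_U$;
\item\label{itemB} if $J\not\subseteq A$, then $C_A$ is acyclic.
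\end{enumerate}

For $I\subseteq I'\subseteq\D_P^R$ let $\Lambda(I,I')$ be the complex with a basis vector in degree $\#A$ for each $I\subseteq A\subseteq I'$, and with the \v Cech differential. Up to shift and signs it is a tensor product of $\#(I'\setminus I)$ copies of $\CC\xrightarrow{\sim}\CC$, so it is acyclic unless $I=I'$. The quotient maps, with \v Cech signs, form a sequence of complexes
\[
0\to C\to C_\emptyset\to\bigoplus_{A\subseteq K,\ \#A=1}C_A\to\bigoplus_{A\subseteq K,\ \#A=2}C_A\to\dots\to C_K\to0 .
\]
It is exact, since the copies of $e_T$ to the right of $C$ form $e_T\otimes\Lambda(\emptyset,T\cap K)$. So $C$ is quasi-isomorphic to the total complex of the $C_A$ with $A\subseteq K$. The terms with $A\supseteq J$ form a subcomplex, and the quotient is acyclic by \ref{itemB}. The subcomplex is zero if $J\not\subseteq K$, and otherwise it is $e_R\otimes\Lambda(J,K)$ by \ref{itemA}. Its cohomology is thus $e_R[-\#J]$ if $J=K$ and zero if not.
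\end{proof}

\begin{cor}\label{corBlocks}
Let $V\in\Irr(L_R)$ and $U\in\Irr(L_P)$ with $U\neq V$.
\begin{enumerate}
\item\label{itemStalk} If $U$ is a constituent of $H(i_P^*\W(V))$, then $V<_\eta U$.
\item\label{itemCostalk} If $U$ is a constituent of $H(i_P^!\W(V))$, then $U\prec V$ and $U<_\eta V$.
\item\label{itemType} $\type_{\eta,U}(\W(V))=0$, whereas $\type_{\eta,V}(\W(V))=V$.
\end{enumerate}
\end{cor}

\begin{proof}
By the proposition, $H(i_P^*\ihat_Q^!\W(V))_U\ne0$ forces $U\prec V$ and $J_U^R=\D_P^R\setminus\D_P^Q$. Taking $Q=S$ and $Q=P$ gives \ref{itemStalk} and \ref{itemCostalk}.

Now take $Q=Q_U$ and put $\lambda=\lambda_U-\lambda_V=\sum_{\al\in\D_P^R}c_\al\al$. As $\lambda_V$ is orthogonal to $\D_P^R$, the condition on $J_U^R$ says that
\[
c_\al<0\quad\Longleftrightarrow\quad(\lambda,\al)\ge0\qquad\text{for all }\al\in\D_P^R .
\]
Then $(\lambda,\lambda)=\sum_\al c_\al(\lambda,\al)\le0$, so $\lambda=0$. But for $\lambda=0$ the equivalence fails for every $\al$, and $\D_P^R\ne\emptyset$. Hence $\type_{\eta,U}(\W(V))=0$. Finally $i_R^*\ihat_Q^!\W(V)=V$ for every $Q\ge R$.
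\end{proof}

\section{Extending morphisms}

\begin{lem}\label{lemExtend}
Let $\M=(E_\cdot,f)$ and $\N=(F_\cdot,g)$ be $\L$-modules with $E_P=0$ unless $P\le R$. Assume that for each $P<R$ the modules $H(i_P^*\M)$ and $H(i_P^!\N)$ have no common constituent. Then
\[
\Hom^\bullet(\M,\N)\longrightarrow\Hom_{L_R}^\bullet(i_R^!\M,i_R^!\N),\qquad\phi\mapsto\phi_{RR},
\]
is a surjection of complexes with acyclic kernel. In particular every chain map $i_R^!\M\to i_R^!\N$ extends to a morphism $\M\to\N$.
\end{lem}

\begin{proof}
For fixed $P$ the components $\phi_{PQ}$ make up a single graded map $\phi_P\colon i_P^*\M\to i_P^!\N$. So the kernel is $\bigoplus_{P<R}\Hom^\bullet_{L_P}(i_P^*\M,i_P^!\N)$ as a graded space. By the composition rule, $(D\phi)_P$ is the usual differential of $\phi_P$ plus terms involving only the $\phi_Q$ with $Q>P$. Listing the $P<R$ with smaller ones first, we obtain a finite filtration of the kernel whose successive quotients are the complexes $\Hom^\bullet_{L_P}(i_P^*\M,i_P^!\N)$. By semisimplicity their cohomology is $\Hom^\bullet_{L_P}(H(i_P^*\M),H(i_P^!\N))=0$. Surjectivity is clear, and cocycles lift along a surjection with acyclic kernel.
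\end{proof}

\begin{cor}\label{corZero}
If $\cosupp(\N)=\emptyset$, then $\N\cong0$.
\end{cor}

\begin{proof}
The lemma with $\M=\N$ and $R=S$ shows that $\Hom^\bullet(\N,\N)$ is acyclic, so the identity is a coboundary.
\end{proof}

\section{Bounded $\L$-modules are mixed}

\begin{defn}
A \emph{left tower} for $\M$ with blocks $\B_1,\dots,\B_N$ is a sequence of $\L$-modules $\M_N\cong\M,\M_{N-1},\dots,\M_0\cong0$ together with morphisms $\phi_i\colon\B_i\to\M_i$ such that $\M_{i-1}\cong\cone(\phi_i)$. A \emph{right tower} has instead morphisms $\psi_i\colon\M_i\to\B_i$ such that $\M_{i-1}\cong\cone(\psi_i)[-1]$.

In these terms \cite[Definition~10.1]{SaperMixed} calls $\M$ \emph{$\mu$-mixed} if it has a left tower with blocks $\ihat_{P_i*}\W^\mu\mathcal C(V_i)[-d_i]$, and \emph{$\nu$-mixed} if it has a right tower with blocks $\ihat_{P_i*}\W^\nu\mathcal C(V_i)[-d_i]$, where $V_i\in\Irr(L_{P_i})$.
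\end{defn}

\begin{thm}\label{thmMain}
Let $\eta$ be any weight profile and let $\M$ be a bounded $\L$-module on $W$. Choose a total order $\le$ on $\Irr(\L_W)$ refining $\leqslant_\eta$ and write
\[
\bigoplus_V\type_{\eta,V}(\M)\cong V_1[-d_1]\oplus\dots\oplus V_N[-d_N],\qquad V_1\le\dots\le V_N .
\]
Then $\M$ has a left tower with blocks $\W(V_1)[-d_1],\dots,\W(V_N)[-d_N]$, and a right tower with the same blocks in the reverse order.
\end{thm}

\begin{proof}
Let $U_1<\dots<U_n$ be the elements of $\Sigma(\M)$. We first construct $\L$-modules $\N_n=\M,\N_{n-1},\dots,\N_0$ with
\begin{equation}\label{eqnInduction}
\cosupp(\N_k)\subseteq\{U_1,\dots,U_k\}.
\end{equation}
Suppose $\N_k$ is given and let $U_k\in\Irr(L_R)$. Write $H(i_R^!\N_k)_{U_k}\cong\bigoplus_jU_k[-m_j]$ and set $\B_k=\bigoplus_j\W(U_k)[-m_j]$, which may be zero. By semisimplicity there is a chain map $i_R^!\B_k\to i_R^!\N_k$ inducing an isomorphism on $U_k$-isotypic cohomology. For $P<R$ the constituents of $H(i_P^*\B_k)$ are $>U_k$ by Corollary~\ref{corBlocks}\ref{itemStalk}, while those of $H(i_P^!\N_k)$ are $\le U_k$. So Lemma~\ref{lemExtend} extends the chain map to a morphism $\B_k\to\N_k$. Let $\N_{k-1}$ be its cone.

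By Corollary~\ref{corBlocks}\ref{itemCostalk} and the downward closure of $\Sigma(\M)$, we have $\cosupp(\B_k)\subseteq\{U_1,\dots,U_k\}$. The long exact sequence of costalks shows that $\cosupp(\N_{k-1})$ lies in the same set and does not contain $U_k$. This proves \eqref{eqnInduction} for $k-1$. At the end $\N_0\cong0$ by Corollary~\ref{corZero}.

Next we identify the blocks. By Corollary~\ref{corBlocks}\ref{itemType} the functor $\type_{\eta,U_k}$ kills $\B_l$ for $l\ne k$. It therefore takes the same value on $\M$ as on $\N_k$, and it vanishes on $\N_{k-1}$ because it vanishes on $\N_0$. Hence
\[
\type_{\eta,U_k}(\M)\cong\type_{\eta,U_k}(\N_k)\cong\type_{\eta,U_k}(\B_k)=\bigoplus_jU_k[-m_j].
\]
Thus $\B_k$ is the sum of those $\W(V_i)[-d_i]$ with $V_i=U_k$. Every $V_i$ is accounted for, since $\wSS(\M)\subseteq\Sigma(\M)$. The cone of a morphism $\B'\oplus\B''\to\N$ is the cone of the composite $\B''\to\N\to\cone(\B'\to\N)$. So we may remove the summands of each $\B_k$ one at a time, and we obtain the left tower $\M=\M_N,\dots,\M_0$.

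Finally let $\F_i=\cone(\M\to\M_i)[-1]$, where the morphism is the composite $\M_N\to\dots\to\M_i$. Then $\F_0\cong\M$ and $\F_N\cong0$. The octahedral axiom for $\M\to\M_i\to\M_{i-1}$ gives distinguished triangles
\[
\F_i\longrightarrow\F_{i-1}\longrightarrow\W(V_i)[-d_i]\longrightarrow\F_i[1].
\]
So $\F_0,\F_1,\dots,\F_N$ is the required right tower.
\end{proof}

Take the left tower for $\eta=\mu$ and the right tower for $\eta=\nu$. In view of \S\ref{ssectMiddle} we obtain Theorem~10.2 and Corollary~10.5 of \cite{SaperMixed}:

\begin{cor}
Every $\M\in\K^b(\L_W)$ is both $\mu$-mixed and $\nu$-mixed. For $\eta=\mu$ or $\nu$ the tower can be chosen so that its blocks are indexed by $\wSS(\M)$, each $V$ occurring with its multiplicity in $\type_{\eta,V}(\M)$. The indexing modules are nondecreasing for $\leqslant_\mu$ in the first case and nonincreasing for $\leqslant_\nu$ in the second.
\end{cor}

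\begin{rem*}
The filtration in the proof of Lemma~\ref{lemExtend}, together with Corollary~\ref{corBlocks}, shows that $\Hom^\bullet(\W(V),\W(V'))$ is acyclic unless $V\leqslant_\eta V'$. For $V=V'$ the lemma shows that its cohomology is $\CC$ in degree $0$. The theorem therefore says that for each weight profile the $\W(V)$ form a full exceptional collection in $\K^b(\L_W)$, and that the types are the multiplicity spaces of an object with respect to this collection.
\end{rem*}

\end{document}
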